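# Affine !-covers and 1-affineness: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montagnani and Pavia state that an analytic stack is 1-affine if it has an affine universal !-cover with affine fibre products. This cannot be proved at full strength, because it is false: we construct a counterexample from the Tate curve. We then give short proofs of what is true. Under their hypotheses the comparison functor is always fully faithful, and it is an equivalence exactly when one Künneth map is. Their theorems on Betti stacks, de Rham stacks and rigid varieties hold as stated.

## 1. Results

All categories are ∞-categories. For a presentably symmetric monoidal category $A$, put $\mathrm{Pr}_A=\mathrm{Mod}_A(\mathrm{Pr}^L)$. For an analytic stack $Y$, put
$$\mathrm{ShvCat}(Y)=\lim_{T\to Y,\ T\text{ affine}}\mathrm{Pr}_{D(T)}.$$
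Base change gives a functor $\mathrm{Loc}:\mathrm{Pr}_{D(Y)}\to\mathrm{ShvCat}(Y)$ with right adjoint $\Gamma$. The stack $Y$ is *1-affine* if $\mathrm{Loc}$ is an equivalence.

Consider the following hypothesis.

> **(Cov)** $\{V_i\to Y\}$ is a universal !-cover, and all fibre products $V_{i_0}\times_Y\cdots\times_YV_{i_n}$, $n\ge0$, are affine.

Write $W=\coprod V_i$. We also consider the following condition.

> **(Kün)** The functor $D(W)\otimes_{D(Y)}D(W)\to D(W\times_YW)$ is an equivalence.

The main theorem of [MP], Theorem I.5, asserts that (Cov) implies 1-affineness.

**Theorem A.** There is an analytic stack that satisfies (Cov) and is not 1-affine. Its cover consists of three annuli, and all their fibre products are spectra of connective solid analytic $\mathbb Q$-algebras.

**Theorem B.** Assume (Cov).

1. $\mathrm{Loc}$ is fully faithful.
2. $Y$ is 1-affine if and only if (Kün) holds.
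3. (Kün) holds if each $V_i\to Y$ is an open immersion followed by a proper affine map.

Every !-able map of affines factors as in (3). The extra requirement is that the factorisation exists globally over $Y$.

**Theorem C.** The following are 1-affine:

1. the Betti stack of a finite-dimensional compact metrizable space, and the analytic de Rham stack of a compact complex manifold;
2. every quasi-compact quasi-separated rigid variety, with nuclear modules in place of $D$.

### Previous work and what is new

Gaitsgory [G] introduced 1-affineness for algebraic prestacks, and Stefanich [St] developed it further. Clausen and Scholze [CS] proved that $T\mapsto\mathrm{Pr}_{D(T)}$ is a sheaf on affine analytic stacks, using self-duality in the category of correspondences. Kesting [K] states a Künneth formula over stacks with representable diagonal and an affine !-cover. We do not use that formula, and we do not claim that our example has representable diagonal.

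The argument of [MP] first derives (Kün) from (Cov), in Proposition 1.2.19, and then derives 1-affineness. The first step fails. It expands a relative tensor product as a bar construction, writes each factor as a colimit along !-pushforwards, and exchanges the colimits. But the face maps of the bar construction are tensor products, and in general $f_!b\otimes f_!b'\not\simeq f_!(b\otimes b')$. So the required diagram does not exist. Theorem A shows that this step cannot be repaired.

To my knowledge, Theorem A and Theorem B(1) are new. The "if" direction of B(2) is the valid second step of [MP]. We shorten it using the Barr–Beck–Lurie theorem, in the manner of Mathew [Ma, Proposition 3.45].

The statements of Theorem C are from [MP]. Our proof of C(1) avoids the false theorem. Our proof of C(2) needs no rigidity, no left adjoints to restriction, and no induction on the cover. No result of [MP] is used below.

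## 2. Standard facts

We work in the ∞-topos of analytic stacks, with the usual cutoff cardinal [CS, RC]. "Surjection" means effective epimorphism.

A map $Y'\to Y$ is *proper affine* if, locally on $Y$, it is a map of affines with the induced analytic structure. Then $D(Y')=\mathrm{Mod}_RD(Y)$ for a commutative algebra $R$. It is an *open immersion* if it is locally an open immersion of affines. Then $D(Y')=D(Y)/\mathrm{Mod}_RD(Y)$ for an idempotent algebra $R$. In both cases the formation of $R$ commutes with every base change.

**(F1)** For maps of affines, $D(T_1)\otimes_{D(T)}D(T_2)\simeq D(T_1\times_TT_2)$ [CS; K, §4]. This extends to disjoint unions of affines, because products and coproducts agree in $\mathrm{Pr}^L$. Also $\mathrm{Pr}_{\prod B_i}=\prod\mathrm{Pr}_{B_i}$.

**(F2)** $D$ extends to a six-functor formalism on analytic stacks. Being !-able is local on the target, and local on the source along universal !-covers [HM, Theorem 3.4.11].

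**(F3)** We use the following properties of suave and prim maps [HM, §§4.4–4.5].

- Both classes are stable under composition and base change, and are local on the target. Suaveness is local on the source along suave surjections.
- Open immersions and the solid disc $\mathrm{AnSpec}\,\mathbb Z[t]_\square\to\mathrm{AnSpec}\,\mathbb Z_\square$ are suave. Proper affine maps are prim [CS, RC].
- If $\pi$ is suave, then $\pi^!=\pi^!1\otimes\pi^*$, compatibly with base change. If $\rho$ is prim, then $\rho_*$ commutes with base change.
- A map is prim when the unit is a prim object. Prim objects over a fixed base form thick subcategories and are preserved by proper affine pushforward.

**(F4)** A suave surjection is a universal !-cover. So is a prim surjection $\rho$ for which $\rho_*1$ is *descendable*, meaning that $\mathrm{fib}(1\to\rho_*1)^{\otimes n}\to1$ is null for some $n$ [HM, Lemmas 4.7.1 and 4.7.4]. Universal !-covers are stable under composition.

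## 3. Proof of Theorem B

**Lemma 1.** Let $B$ be a commutative algebra in $\mathrm{Pr}_A$. If $B$ is dualizable over $A$ and $B\otimes_A-$ is conservative, then
$$\mathrm{Pr}_A\simeq\mathrm{Tot}\ \mathrm{Pr}_{B^{\otimes_A(\bullet+1)}}.$$

*Proof.* The functor $B\otimes_A-$ is conservative and preserves all limits. Extension and restriction of scalars satisfy the Beck–Chevalley condition for pushouts of commutative algebras. These are the hypotheses of the comonadic form of [HA, Corollary 4.7.5.3]. ∎

Assume (Cov). Let $W_\bullet$ be the Čech nerve of $W\to Y$, and put $A=D(Y)$, $B_n=D(W_n)$ and $B=B_0$. After passing to left adjoints, !-descent says that
$$A=\operatorname*{colim}_{[n]\in\Delta^{op}}B_n\quad\text{in }\mathrm{Pr}_A,\text{ along !-pushforwards.}\tag{1}$$

**Lemma 2.** Assume also (Kün). Then:

- $B\otimes_AD(T)\simeq D(W\times_YT)$ whenever $T$ is a disjoint union of affines over $W$;
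- $B$ is dualizable over $A$;
- $\mathrm{Pr}_A\simeq\mathrm{Tot}\ \mathrm{Pr}_{B_\bullet}$.

*Proof.* By (Kün) and (F1),
$$B\otimes_AD(T)=B_1\otimes_BD(T)=D(W\times_YT).$$
In particular $B^{\otimes_A(n+1)}=B_n$. So the lax monoidal functor $D$, from correspondences over $Y$ to $\mathrm{Pr}_A$, is monoidal on the powers of $W$. Since $W$ is self-dual in correspondences, $B$ is self-dual.

If $B\otimes_A\phi$ is an equivalence, so is every $B_n\otimes_A\phi$, and hence so is $\phi$ by (1). Now apply Lemma 1. ∎

When $Y$ is affine, (Kün) is (F1). So Lemma 2 shows that $T\mapsto\mathrm{Pr}_{D(T)}$ is a sheaf on affines. Therefore, under (Cov) alone,
$$\mathrm{ShvCat}(Y)=\mathrm{Tot}\ \mathrm{Pr}_{B_\bullet}.\tag{2}$$

By (F1), the rule $\mathcal B_n(W_m)=D(W_n\times_YW_m)$ defines an object $\mathcal B_n\in\mathrm{ShvCat}(Y)$. The cover $W_n\times_YW\to W_n$ has a section. Hence, for every $M\in\mathrm{ShvCat}(Y)$,
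$$\Gamma(\mathcal B_n\otimes M)=\mathrm{Tot}\ M(W_n\times_YW_\bullet)=M(W_n).\tag{3}$$

**Proof of B(2).** If (Kün) holds, combine Lemma 2 with (2). Conversely, if $Y$ is 1-affine, the counit $\mathrm{Loc}\,\Gamma(\mathcal B_0)\to\mathcal B_0$ is an equivalence. By (3), its value on $W$ is $B\otimes_AB\to B_1$. ∎

**Proof of B(3).** Module categories commute with base change [HA, Theorem 4.8.4.6]. So do quotients, since they are colimits. Thus, if $Y'\to Y$ is proper affine or an open immersion, then
$$D(Y')\otimes_{D(Y)}D(T)=D(Y'\times_YT)$$
for every stack $T$ over $Y$. This property passes to composites and disjoint unions, so it holds for $W\to Y$. ∎

**Proof of B(1).** The !-pushforwards make $\mathcal B_\bullet\to1$ an augmented simplicial object of $\mathrm{ShvCat}(Y)$. Put
$$\Gamma_c(M)=\operatorname*{colim}_n\Gamma(\mathcal B_n\otimes M),$$
and let $\nu:\Gamma_c\to\Gamma$ be induced by the augmentation.

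Consider the natural projection map $\Gamma(N)\otimes_AC\to\Gamma(N\otimes\mathrm{Loc}\,C)$. For $N=\mathcal B_n$ it is an equivalence, by (3). For $N=1$ it is the unit $\eta$ of the adjunction. So (1) gives a natural equivalence $\theta:C\simeq\Gamma_c\mathrm{Loc}\,C$ with $\nu\theta=\eta$.

Now consider
$$\mathrm{Map}(C',C)\xrightarrow{\mathrm{Loc}}\mathrm{Map}(\mathrm{Loc}\,C',\mathrm{Loc}\,C)\xrightarrow{u\mapsto\theta^{-1}\Gamma_c(u)\theta}\mathrm{Map}(C',C)\xrightarrow{\eta\circ-}\mathrm{Map}(C',\Gamma\mathrm{Loc}\,C).$$
The first two maps compose to the identity. By naturality of $\nu$, the last two compose to the adjunction equivalence $u\mapsto\Gamma(u)\eta$. Hence all three are equivalences. ∎

## 4. Proof of Theorem C

**Betti and de Rham stacks.** Choose a surjection $\Sigma\to X$ from a light profinite set. Its fibre powers are light profinite.

The Betti functor preserves finite limits and surjections. It sends a light profinite set to the spectrum of its ring of locally constant functions, with the trivial analytic structure. So $f:\Sigma_{\rm Betti}\to X_{\rm Betti}$ is a proper affine surjection with affine Čech nerve.

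Since $X$ is finite-dimensional, $f_*1$ is descendable [Sch, Proposition II.1.1; see also Ao, §6]. Thus (Cov) holds by (F4), and Theorem B applies.

For a compact complex manifold, $X^{\rm an}_{\rm dR}$ is the base change of $X_{\rm Betti}$ to an affine base [Sch, Theorem II.3.1]. The base-changed cover has the same properties. ∎

**Rigid varieties.** We use three standard facts about affinoids over the base field $k$ [An, Mi]:

- $\mathrm{Nuc}(V)=\mathrm{Mod}_{\mathcal O(V)}\mathrm{Nuc}(k)$, with pullback given by extension of scalars;
- $\mathcal O(V')\otimes_{\mathcal O(V)}\mathcal O(V'')=\mathcal O(V'\cap V'')$ for affinoid opens $V',V''\subset V$;
- $\mathrm{Nuc}$ is a sheaf for the analytic topology.

Put $A=\mathrm{Nuc}(X)$, and let $j:X'\to X$ be a quasi-compact open. For $M\in\mathrm{Nuc}(X')$ and an affinoid open $V\subset X$, set
$$(j_*M)(V)=R\Gamma(X'\cap V,M).$$
A finite Čech complex on affinoid opens of $V$ computes this. By the facts above, it commutes with restriction in $V$, with colimits, and with tensoring by objects of $A$.

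So $j_*$ is a colimit-preserving, $A$-linear right adjoint of $j^*$, and $j^*j_*=\mathrm{id}$. Hence $P_{X'}=j_*1$ is an idempotent algebra, and
$$\mathrm{Nuc}(X')=\mathrm{Mod}_{P_{X'}}A,\qquad P_{X'}\otimes P_{X''}=P_{X'\cap X''}.$$

Let $X=\bigcup X_i$ be a finite cover by quasi-compact opens. Write $P_I$ for the algebra of $\bigcap_{i\in I}X_i$, so that $1=\lim_{I\ne\emptyset}P_I$. For $C\in\mathrm{Pr}_A$, the functor
$$C\to\lim_{I\neq\emptyset}\mathrm{Mod}_{P_I}C$$
has right adjoint $(c_I)\mapsto\lim c_I$. This limit is finite, so it commutes with tensor products. The unit is therefore an equivalence. So is the counit, because $P_i\otimes\lim_Ic_I=\lim_Ic_{I\cup\{i\}}=c_i$.

It follows that tensoring with $B=\prod_i\mathrm{Mod}_{P_i}A$ is conservative. Module categories over algebras in $A$ are dualizable over $A$, so Lemma 1 applies. Thus $X\mapsto\mathrm{Pr}_{\mathrm{Nuc}(X)}$ satisfies descent for finite covers by quasi-compact opens.

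Its right Kan extension from affinoids, which is $\mathrm{ShvCat}$, then satisfies descent too. The two functors agree on affinoids. By descent they agree on quasi-compact separated varieties, and then on quasi-compact quasi-separated ones. ∎

## 5. Proof of Theorem A

Our stack lives over a base with an open part $U$ and a closed part $Z$. It is trivial over $U$ and is the classifying stack of a torus over $Z$. The two parts are glued through a Tate curve, and an acyclic line bundle on that curve hides the gluing from global sections.

### 5.1 Construction

For a function $g$ on a solid affine stack, $\{|g|\le1\}$ is the affine open obtained by pulling back the solid disc. These conditions are closed under products of functions. If $g$ is invertible, then $\{|g|\le1\}$ and $\{|g^{-1}|\le1\}$ form a cover. We write $\{|g|<1\}$ for the closed complement of the latter.

Work over
$$S=\mathrm{AnSpec}\,(\mathbb Q[q^{\pm1}],\mathbb Q[q])_\square .$$
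Let $j:U\to S$ be the open $\{|q|=1\}$. Let $i:Z\to S$ be its closed complement, given by the idempotent algebra $\mathbb Q((q))$. We use the same letters for base changes of $i$ and $j$. The boundary map
$$\partial:i_*1\to j_!1[1]$$
is nonzero on $S$, since $\mathbb Q((q))$ is not a direct summand of $\mathbb Q[q^{\pm1}]$.

Inside $\mathbb G_m$, with coordinate $z$, consider the open subgroups
$$\mathbb T=\{|z|=1\}\ \subset\ \mathbb G=\bigcup_{n\ge0}\{|q|^n\le|z|\le|q|^{-n}\}$$
and the affine annuli
$$V_a=\{|q|^{a+1}\le|z|\le|q|^a\}\quad(a=0,1,2),\qquad\Omega=\{|q|^2\le|z|\le|q|^{-2}\}.$$
Over $U$, all of these equal $\mathbb T_U$. Since $|q|\le1$, we have the following.

> **(∗)** For $n\neq0$, the condition $|q|^2\le|q|^{3n}\le|q|^{-2}$ holds exactly over $U$.

Let $E=\mathbb G/\mathbb Z$ be the quotient stack, where $n$ acts by $q^{3n}$. It is a commutative group stack, and $E_Z$ is a Tate curve. Put $W=V_0\sqcup V_1\sqcup V_2$. The maps $W\to E$ and $\Omega\to E$ are suave surjections. Annuli are open in discs, so $E\to S$ is suave.

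We define two groups mapping to $E$.

**The group $G$** is the image of $\mathbb T\to E$. By (∗), $G\times_E\Omega=\mathbb T$, so $G$ is open in $E$. Again by (∗), the kernel of $\mathbb T\to G$ is
$$N=S\sqcup\coprod_{n\ne0}U.$$
We have $G_U=E_U$ and $G_Z=\mathbb T_Z$.

**The group $K$** is given by
$$K(T)=\mathrm{fib}\big(E(T)\to E(T_U)\big).$$
We have $K_U=U$ and $K_Z=E_Z$.

Let $K\times G$ act on $E$ by translation, and define
$$\boxed{\,Y=E/(K\times G).\,}$$
Then $Y_U=U$ and $Y_Z=B\mathbb T_Z$. The map $W\to Y$ is surjective.

### 5.2 The fibre products are affine

**Lemma 3.** There is an isomorphism over $\Omega$
$$K\times_E\Omega\simeq P\sqcup\coprod_{n\neq0}U,$$
with $P\to\Omega$ proper affine. Here $P_U=U$ maps to $\Omega$ by $z=1$, and the $n$-th copy of $U$ maps by $z=q^{3n}$.

*Proof.* Let $e:S\to\Omega$ be the section $z=1$, and put
$$R=e_*1\times_{i_*i^*e_*1}i_*1\ \in\mathrm{CAlg}(D(\Omega)).$$
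This algebra is connective, because $i_*1\to i_*i^*e_*1$ is the quotient by $z-1$ and so is surjective on $\pi_0$. It satisfies $j^*R=j^*e_*1$ and $i^*R=1$. Let $P$ be its relative spectrum.

For an affine $T\to\Omega$, we have $1_T=j_*1\times_{i_*i^*j_*1}i_*1$. Since $i^*R=1$, the spaces of algebra maps from $R_T$ to $i_*1$ and to $i_*i^*j_*1$ are contractible. Hence $\mathrm{Map}_\Omega(T,P)$ is the space of paths $z|_{T_U}\simeq1$.

By the definitions of $K$ and $E$, a lift of $T\to\Omega$ to $K\times_E\Omega$ is a finite clopen decomposition $T_U=\coprod_nT_n$, together with paths $z|_{T_n}\simeq q^{3n}$.

We claim that for $n\ne0$ the piece $T_n$ is clopen in $T$ itself. Let $\overline T_n$ be the affine with the same ring of functions as $T_n$ and the analytic structure induced from $T$. Then $(\overline T_n)_U=T_n$. On $\overline T_n$ we have both $z=q^{3n}$ and $z\in\Omega$. By (∗), $\overline T_n$ lies over $U$, so $\overline T_n=T_n$. Thus $T_n\to T$ is both open and proper affine, hence clopen.

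A lift is therefore the same as a finite clopen decomposition $T=T'\sqcup\coprod_{n\ne0}T_n$, together with paths $z|_{T'_U}\simeq1$ and $z|_{T_n}\simeq q^{3n}$. This is the functor of points of $P\sqcup\coprod_{n\ne0}U$. ∎

**Lemma 4.** All fibre products of the $V_a$ over $Y$ are affine.

*Proof.* It suffices to treat $V_a\times_YV_b$, since the higher products are fibre products of these over affines. We have
$$V_a\times_YV_b=(V_a\times V_b\times G)\times_EK,$$
where the map to $E$ is $(z,z',g)\mapsto gz/z'$.

Choose $m$ with $a-b+3m\in\{-1,0,1\}$. Then the formula $\beta(z,z',y)=q^{3m}yz/z'$ defines a map
$$\beta:V_a\times V_b\times\mathbb T\to\Omega.$$
Pull back the $N$-torsor $\mathbb T\to G$ to $V_a\times_YV_b$. By Lemma 3, its total space is
$$\beta^{-1}(P)\sqcup\coprod_{n\ne0}\{\beta=q^{3n}\}_U .$$
The $n$-th component of $N$ acts by $y\mapsto q^{3n}y$. It carries $\beta^{-1}(P)_U=\{\beta=1\}_U$ isomorphically onto the $n$-th summand. So the total space is $N\times\beta^{-1}(P)$, equivariantly. Hence $V_a\times_YV_b\simeq\beta^{-1}(P)$, which is affine. ∎

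### 5.3 The cover is a universal !-cover

We first recall two properties of the Tate curve. Let $L$ be the line bundle on $E_Z$ given by the $\mathbb Z$-torsor $\mathbb G_Z\to E_Z$ and the sign character.

**Lemma 5.** The map $p:E_Z\to Z$ is prim, and $p_!L=0$.

*Proof.* The three closed annuli
$$\{|q|^{a+1}<|z|<|q|^{a-1}\}_Z,\qquad a=0,1,2,$$
are proper affine over $Z$ and form a finite closed cover of $E_Z$. So every sheaf on $E_Z$ is a finite limit of pushforwards from their intersections. By (F3), $p$ is prim.

The diagonal of $p$ is proper affine, so there is a natural map $p_!\to p_*$. It is an equivalence on those pushforwards, and hence on all sheaves.

Finally, $p_*L$ is the fibre of the operator $z^n\mapsto(1+q^{3n})z^n$ on the convergent Laurent series $\mathcal O(\mathbb G_Z)$. Each $1+q^{3n}$ is invertible in $\mathbb Q((q))$, with inverse of norm at most $1$. So this operator is a topological automorphism, and $p_*L=0$. ∎

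**Lemma 6.** The map $W\to Y$ is a universal !-cover.

*Proof.* Factor it as
$$W\to E\xrightarrow{\ \rho\ }E/K\to Y.$$
The outer maps are suave surjections, the last one being a $G$-torsor. By (F4), it suffices to show that $\rho$ is prim and that $\rho_*1$ is descendable.

*Primness.* The map $K\times_E\Omega\to K$ is a suave surjection, and its source is !-able over $S$ by Lemma 3. So $K\to S$ is !-able.

The unit section $e:S\to K$ is proper affine, because its pullback to this cover is
$$S\sqcup\coprod_{n\ne0}U\to P\sqcup\coprod_{n\ne0}U.$$
It is an isomorphism over $U$, so
$$1_K=e_*1\times_{i_*i^*e_*1}i_*1 .$$
The three terms are proper affine pushforwards of the units of $S$, $Z$ and $K_Z=E_Z$. All three stacks are prim over $S$, the last by Lemma 5. By (F3), $K\to S$ is prim. Hence so is the $K$-torsor $\rho$.

*Descendability.* Let $F=\mathrm{fib}(1\to\rho_*1)$. Over $U$ the map $\rho$ is an isomorphism, so $F=i_*i^*F$. Over $Z$ it is $E_Z\to Z$, which has a section, so $i^*F\to1$ is null. By the projection formula, $F\otimes F\to F$ is null. Therefore $F^{\otimes2}\to1$ is null. ∎

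Lemmas 4 and 6 establish (Cov). By (F2), $Y\to S$ is also !-able.

### 5.4 The stack is not 1-affine

Put $Q=E/G$. Let $\pi:Q\to S$ be the structure map, and let $r:Q\to Y$ be the quotient map, which is a $K$-torsor. Note that $Q_U=Y_U=U$.

The map $\pi$ is suave. Its diagonal $\Delta$ is an open immersion, because $G$ is open in $E$. Hence
$$\pi^!1=\Delta^*\mathrm{pr}_1^*\pi^!1=\Delta^!\mathrm{pr}_2^!1=1,$$
and so $\pi^!=\pi^*$.

Keep the notation $A=D(Y)$ and $B=D(W)$. Consider the two $A$-submodules of $D(Q)$
$$C_1=\ker(r_!),\qquad C_2=j_!D(U).$$

**Step 1: $C_1$ and $C_2$ are orthogonal in both directions.**

Let $x\in C_1$ and $b\in D(U)$. Since $r$ is an isomorphism over $U$, we have $j^*x=0$. So $\mathrm{Hom}(j_!b,x)=0$.

Since $\pi$ factors through $r$, we also have $\pi_!x=0$. Therefore
$$\mathrm{Hom}_Q(x,j_!b)=\mathrm{Hom}_Q(x,\pi^!j_!b)=\mathrm{Hom}_S(\pi_!x,j_!b)=0.$$
Thus the direct sum functor $C_1\times C_2\to D(Q)$ is fully faithful.

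**Step 2: if $Y$ is 1-affine, their pullbacks to $W\times_YQ$ are orthogonal.**

By Theorem B(2), condition (Kün) holds, so Lemma 2 applies.

The map $W\to Q$ is a suave surjection, hence a universal !-cover. Its Čech nerve $Q_\bullet$ is affine. Indeed, with $m$ as in Lemma 4,
$$V_a\times_QV_b=\{|q^{3m}z/z'|=1\}\subset V_a\times V_b.$$
Lemma 2 gives $B\otimes_AD(Q_n)=D(W\times_YQ_n)$. Taking colimits along !-pushforwards in the second factor gives
$$B\otimes_AD(Q)=D(W\times_YQ).$$

Since $B$ is dualizable over $A$, the functor $B\otimes_A-=\mathrm{Fun}^L_A(B^\vee,-)$ preserves fully faithful functors. Apply it to $C_1\times C_2\to D(Q)$.

**Step 3: their pullbacks are not orthogonal.**

The line bundle $L$ descends to $Q_Z=(\mathbb G_Z/\mathbb T_Z)/\mathbb Z$. The pullback of $r_Z$ along the surjection $Z\to B\mathbb T_Z$ is $p:E_Z\to Z$. By Lemma 5, $x=i_*L$ lies in $C_1$. Let $x'$ be its pullback to $W\times_YQ$. The object $j_!1\in C_2$ pulls back to $j_!1$.

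Let $s:W\to W\times_YQ\simeq W\times K$ be the graph of $W\to Q$. It is a base change of the unit section of $K$. So it is proper affine and an isomorphism over $U$, which gives $s_*j_!1=j_!1$.

The map $W\to E$ lifts to $\mathbb G$, so $L$ is trivial on $W_Z$. Hence $s^*x'=i_*1$. By adjunction,
$$\mathrm{Hom}_{W\times_YQ}(x',\,j_!1[1])=\mathrm{Hom}_W(i_*1,\,j_!1[1]).$$
The right side contains the pullback of $\partial$. This class is nonzero, because $\partial\ne0$ on $S$ and $W\to S$ has the section $z=1$.

Steps 2 and 3 show that $Y$ is not 1-affine. This proves Theorem A. ∎

## References

- [An] G. Andreychev, *Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces*, arXiv:2105.12591.
- [Ao] K. Aoki, *Berkovich 2-motives and normed ring stacks*, arXiv:2603.01877.
- [CS] D. Clausen and P. Scholze, *Analytic Stacks*, lecture course, IHÉS and Bonn, 2023–24.
- [G] D. Gaitsgory, *Sheaves of categories and the notion of 1-affineness*, arXiv:1306.4304.
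- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HM] C. Heyer and L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.
- [K] Y. Kesting, *Categorical Künneth formulas for analytic stacks*, arXiv:2507.08566.
- [Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).
- [Mi] Y. Mikami, *Fppf-descent for condensed animated rings*, arXiv:2311.13408.
- [MP] M. Montagnani and E. Pavia, *An axiomatic approach to analytic 1-affineness*, arXiv:2509.04341.
- [RC] J. E. Rodríguez Camargo, *Notes on solid geometry*, arXiv:2603.03012.
- [Sch] P. Scholze, *Geometrization of the real local Langlands correspondence*, lecture notes.
- [St] G. Stefanich, *Tannaka duality and 1-affineness*, arXiv:2311.04515.
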